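\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{crd}{Coordinates}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\dd}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Cubic hypersurfaces with point, line and plane conditions]{Characteristic numbers of cubic hypersurfaces: point, line and plane conditions}
\author{Claude}
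\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the number of smooth cubic hypersurfaces in $\PP^n$, $n\geq3$, that pass through general points and are tangent to general lines and general planes. For $n=3$ it covers all characteristic numbers of cubic surfaces. The proof rests on two facts about the base ideal of the plane conditions: up to integral closure, it is monomial near a union of three hyperplanes, and it is generated in a single weight near five more degenerate cubics. We also show that exactly $267\,431\,881\,074\,092\,448$ smooth cubic surfaces are tangent to $19$ general planes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The characteristic numbers of a family of hypersurfaces count its members tangent to the appropriate number of general linear spaces. For quadrics they go back to Schubert \cite{Sch}. For smooth plane cubics and quartics they were predicted by Maillard and Zeuthen and proved a century later, see \cite{Alu90,Vak99}.

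Belotti, Danelon, Fevola and Kretschmer \cite{BDFK} extended Aluffi's five blow-ups to cubics of any dimension. They obtained the twenty characteristic numbers of cubic surfaces that involve only points and lines. Kretschmer \cite{Kre} has since replaced the five blow-ups by two weighted ones. He gives a generating function for cubics in every dimension, and he also treats quartics. All of these results concern points and lines. For tangent planes, \cite{BDFK} covers the cases with points and at most five planes, where B\'ezout's theorem applies, and we know of no result beyond that range. The difficulty is that the plane conditions contain every non-normal cubic. For surfaces this base locus has components of dimensions $12$ and $13$, whereas that of the line conditions has dimension $6$.

We answer the following question for all $n\ge3$ and all $n_0+n_1+n_2=\binom{n+3}{3}-1$.
\begin{center}
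\textit{What is the number $N_n(n_0,n_1,n_2)$ of smooth cubics in $\PP^n$ through $n_0$ general points\\ and tangent to $n_1$ general lines and $n_2$ general planes?}
\end{center}
Theorem~\ref{thm:main} expresses this number through five explicit operators on polynomials and one polyhedron in $\mathbb{R}^{10}$, which does not depend on $n$. For $n=3$ the formula covers all $210$ characteristic numbers of cubic surfaces. We do not tabulate them. We do work out the number with the largest excess intersection, which is the degree of the variety of duals of cubic surfaces (Theorem~\ref{thm:19}):
\[
N_3(0,0,19)=267\,431\,881\,074\,092\,448 .
\]
Tangency to linear spaces of dimension at least $3$ remains open.

Several ingredients come from earlier work. The weights we use at $x^3$ and $x^2z$ are those of \cite{Kre}, where monomial base ideals also appear for quartics. Our Lemma~\ref{lem:bertini} extends \cite[Lemma~1.1]{Kre}. The recovery of an equivariant class from degree bounds along orbits is modelled on \cite{AB,Kir,FR,MO}. Segre classes of monomial ideals were expressed through Newton polyhedra in \cite{Alu16}. The evaluation for $19$ planes combines wall-crossing \cite{Kal,Tha} with the degeneration method of Zeuthen and Schubert.

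Section~\ref{sec:1} reduces the count to an equivariant class. Section~\ref{sec:2} describes the base ideals, and Section~\ref{sec:3} computes the class. The characteristic numbers are obtained in Section~\ref{sec:4}.

\section{Tangency conditions and their base ideals}\label{sec:1}

We work over $\mathbb{C}$, and (co)homology has rational coefficients. Let $W$ be the space of linear forms on $\PP^n$, with $n\geq 3$. The group $G=\GL(W)\times\mathbb{G}_m$ acts on $A=\Sym^3W$, the second factor by scaling. We write
\[
\mathcal{R}=H^*_G(A)=\mathbb{Q}[h,\xi_0,\dots,\xi_n]^{\mathfrak{S}_{n+1}},\qquad \sigma=\textstyle\sum\xi_j,\qquad p=h+\sigma ,
\]
so that a monomial with exponent vector $\mu$ has weight $h+\mu\cdot\xi$.

For a $k$-plane $\Pi$, with $k\in\{1,2\}$, let $\Delta_\Pi(f)$ be the discriminant of $f|_\Pi$. Its degree in $f$ is $4$ or $12$, respectively. The cubic $f$ is \emph{tangent} to $\Pi$ if $\Delta_\Pi(f)=0$. Let $\I_k$ be the ideal generated by the $\Delta_\Pi$ for all $k$-planes. By Bertini's theorem, $\I_1$ vanishes exactly on the non-reduced cubics and $\I_2$ on the non-normal ones.

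Choose a smooth equivariant modification $\beta\colon\tilde A\to A$ with $\I_k\mathcal{O}_{\tilde A}=\mathcal{O}(-E_k)$, and put
\[
L=4h+6\sigma-E_1,\qquad P=12p-E_2,\qquad \kappa(n_1,n_2)=\beta_*(L^{n_1}P^{n_2})\in\mathcal{R}.
\]
Such push-forwards are independent of $\beta$, depend only on the integral closures of the ideals, and commute with smooth pull-back.

\begin{thm}\label{thm:count}
The number $N_n(n_0,n_1,n_2)$ is the value of $\kappa(n_1,n_2)$ at $h=1$, $\xi=0$. Every solution has multiplicity one.
\end{thm}

\begin{proof}
This value is the intersection number $h^{n_0}L^{n_1}P^{n_2}$ on the modification $\beta^{-1}(A\setminus0)/\mathbb{G}_m$ of $\PP(A)$. There, each kind of condition forms an irreducible family of divisors without common points. A general member therefore contains no prescribed subvariety. It follows that general conditions meet in finitely many points, none of them over a singular cubic.

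The universal condition in $\PP(A)\times\mathrm{Gr}$ is a reduced hypersurface, flat over the set of smooth cubics. The fibre product of the universal conditions over this set is thus Cohen--Macaulay and generically reduced, hence reduced. In characteristic zero, its general fibre over the product of the Grassmannians is reduced too.
\end{proof}

The next lemma lets us compute $\I_k$ from special linear spaces.

\begin{lemma}\label{lem:bertini}
Let $X_t=\mathcal{V}(f_t)$ be an arc of cubics, smooth for $t\ne0$. Write $\Delta_\Pi(f_t)=t^o\Delta^0(\Pi)+O(t^{o+1})$, where $\Delta^0$ does not vanish on all $k$-planes. Let $\Lambda$ be a linear space of dimension less than $k$ that meets $X_0$ in finitely many points, all smooth on the scheme $X_0$. Then $\Delta^0(\Pi)\neq0$ for a general $k$-plane $\Pi\supset\Lambda$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\PP^n\times\check\PP^n$ be the limit of the conormal varieties of the $X_t$. Its components are conormal varieties \cite{Kle}, so the contact form vanishes on every subvariety of $\Gamma$. If $\Delta^0(\Pi)=0$, then $\Pi$ is a limit of $k$-planes tangent to $X_t$. Hence $v\in\Pi\subset H$ for some $(v,H)\in\Gamma$.

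If $v\in\Lambda$, then $H$ is one of the finitely many hyperplanes $T_vX_0$, and these do not contain a general $\Pi\supset\Lambda$. For the pairs with $v\notin\Lambda\subset H$, project from $\Lambda$ to $\PP^{n'}$. The projected pairs $(v',H')$ form a set on which the contact form vanishes, so its dimension is at most $n'-1$. The $k'$-planes $\Pi'$ with $v'\in\Pi'\subset H'$ then depend on at most
\[
n'-1+k'(n'-1-k')=(k'+1)(n'-k')-1
\]
parameters. The projection of a general $\Pi\supset\Lambda$ is not among them.
\end{proof}

\section{The base ideals along the non-normal cubics}\label{sec:2}

\setcounter{subsection}{-1}
\subsection{Non-normal cubics}\label{ss:strata}

Fix a basis $x,y,z,\dots$ of $W$. For $\lambda\in\mathbb{Z}^{n+1}$ and $m\in\mathbb{Z}$, let $\gamma_{\lambda,m}$ be the one-parameter subgroup of $G$ with $(h,\xi)=(m,-\lambda)$. It gives a monomial the weight $m-\lambda\cdot\mu$. We write $|\lambda|=\sum\lambda_j$. Let $A_{\lambda,m}$ be the span of the monomials with $\lambda\cdot\mu\geq m$. It is preserved by a parabolic subgroup $G_\lambda$. The map
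\[
\iota_{\lambda,m}\colon G\times_{G_\lambda}A_{\lambda,m}\longrightarrow A
\]
is proper, and its virtual normal bundle has Euler class
\[
e_{\lambda,m}=\prod_{\lambda\cdot\mu<m}(h+\mu\cdot\xi)\Big/\prod_{\lambda_i>\lambda_j}(\xi_j-\xi_i).
\]
We use seven pairs $(\lambda,m)$ and index $\gamma,\iota,e$ by their labels. Omitted entries of $\lambda$ are zero.
\[
\begin{array}{c|c|c|l|l}
\text{label}&\lambda&m&A_{\lambda,m}&f_i\\ \hline
1&(1,0)&3&\langle x^3\rangle&x^3\\
2&(1,0)&2&x^2W&x^2z\\
3&(1,1)&3&\Sym^3\langle x,y\rangle&x^3+y^3\\
4&(2,1)&4&x^2W+\langle xy^2\rangle&x^2z+xy^2\\
5&(3,2)&6&x^2W+\langle xy^2,y^3\rangle&x^2z+y^3\\
\sR&(1,0)&1&x\cdot\Sym^2W&\\
\sS&(1,1)&2&\langle x,y\rangle^2\cdot W&
\end{array}
\]
Let $O_i=Gf_i$ and $A_i=A\setminus(\{0\}\cup O_1\cup\dots\cup O_{i-1})$. The table shows that the image of $\iota_i$ meets $A_i$ in $O_i$, and that $f_i$ determines the flag of $\lambda$. So over $A_i$ the map $\iota_i$ is the closed embedding of $O_i$.

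Let $M$ be the non-normal locus of $A_6$. A non-normal cubic is reducible or is singular along a linear space of codimension two, since an irreducible plane cubic has at most one singular point. Thus $M$ is covered by the images of $\iota_\sR$ and $\iota_\sS$. It is the disjoint union of three sets:
\begin{itemize}
\item $M_\sR$, the cubics $xq$ for which $q|_{x=0}$ has rank at least $3$;
\item $M_\sS$, the cubics $\sum q_j(x,y)z_j+c(x,y)$ whose binary quadrics $q_j$ have no common root;
\item the closed set $Z$ of cubics of $A_6$ that lie in $x^2W+\langle xyz,xy^2,y^3\rangle$ for some basis.
\end{itemize}
The last space depends only on the flag $\langle x\rangle\subset\langle x,y\rangle\subset\langle x,y,z\rangle$. It therefore defines a proper map $\iota_Z$ from a vector bundle on the flag variety to $A$. Every orbit in $M$ has $xyz$ in its closure.

\subsection{The five orbits}

Let $T_i$ be a maximal torus of the stabiliser of $f_i$ containing $\gamma_i$. The tangent space to $O_i$ contains $A_{\lambda,m}$. It therefore has a $T_i$-invariant complement $N_i$ on which $\gamma_i$ has positive weights. The Euler class $e(N_i)$ is the restriction of $e_i$.

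\begin{prop}\label{prop:bound}
Suppose that $i\le2$ or $n_1=0$. Then the rational function $\kappa(n_1,n_2)/e(N_i)$ on the Lie algebra of $T_i$ tends to zero along a general line in the direction of $\gamma_i$.
\end{prop}

\begin{proof}
The slice $f_i+N_i$ is transverse to the $G$-orbits at $f_i$. It is then transverse everywhere, because $\gamma_i$ contracts it to $f_i$. So its preimage $\tilde N$ in $\tilde A$ is smooth, and the function in question is the localised integral $\int_{\tilde N}L^{n_1}P^{n_2}$.

Let $\Lambda$ be the zero set of the variables with $\lambda_j=0$. It is a point for $i\le2$ and a line otherwise. Every cubic of the slice satisfies the hypothesis of Lemma~\ref{lem:bertini}. Indeed, for $i=1$ it misses $\Lambda$. For $i=3,4,5$ it restricts on $\Lambda$ to $x^3+y^3$, $y^2(x+ay)$ and $y^3$, respectively. For $i=2,4,5$ the monomial $x^2z$ makes it smooth at $[1:0:\dots:0]$.

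Applying the lemma to arcs through each point of $\tilde N$, we see that $P$ is generated by the $\Delta_\Pi$ with $\Pi\supset\Lambda$. These functions have $\gamma_i$-weight $12(m-|\lambda|)$, which is also the weight of $12p$. So they are invariant sections of $P$. For $i\le2$ the same holds for $L$, with weight $4m-6|\lambda|$.

Hence $\gamma_i$ acts trivially on these line bundles along each of its fixed components $F\subset\tilde N$. Each $F$ is compact and has positive codimension. In the localisation formula
\[
\int_{\tilde N}L^{n_1}P^{n_2}=\sum_F\int_F \frac{L^{n_1}P^{n_2}}{e(N_F)}
\]
the numerators are constant in the direction of $\gamma_i$, so each term tends to zero.
\end{proof}

\subsection{Three hyperplanes}\label{ss:triangle}

\begin{crd}
Write $W=\langle x,y,z\rangle\oplus Q$ and $(x_1,x_2,x_3)=(x,y,z)$. Let $\Omega$ be the affine space of cubics
\[
xyz+\sum_{i=1}^3(a_ix_i^3+b_ix_i^2+c_ix_i)+d,\qquad a_i\in\mathbb{C},\ b_i\in Q,\ c_i\in\Sym^2Q,\ d\in\Sym^3Q .
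\]
It is transverse to the orbit of its origin $xyz$. It is preserved by the subgroup $G_0\subset G$ that fixes $xyz$ and preserves $Q$. We let each of the ten letters also denote the ideal generated by its coefficients. For $\{i,j,k\}=\{1,2,3\}$ put
\[
J_k=(a_k,\ b_k,\ c_k,\ d,\ c_ic_j,\ b_ic_j^2,\ b_jc_i^2,\ a_ic_j^3,\ a_jc_i^3),\qquad J=J_1J_2J_3 .
\]
\end{crd}

\begin{prop}\label{prop:monomial}
Near the origin of $\Omega$, the ideals $\I_2$ and $J$ have the same integral closure.
\end{prop}

\begin{proof}
We compare their orders along an arc through the origin. Let $u(\cdot)>0$ denote the order of a letter. A general plane is $w=w_0z+w_1x+w_2y$, where $w\in Q^*$ collects the remaining coordinates. Near a triangle, the discriminant of plane cubics is a unit times the product of the critical values near the three nodes. By symmetry it suffices to show that the critical value near $x=y=0$, in the chart $z=1$, has the order $o$ of $J_3$.

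Assume $u(c_1)\le u(c_2)$ and put $r=\min(u(c_1),o/2)$. Substitute $t^{o-r}x$ for $x$ and $t^ry$ for $y$, and divide by $t^o$. By the definition of $J_3$ there is a limit at $t=0$. It has the form
\[
xy+\bar c_1x+\bar c_2y+\bar b_2y^2+\bar a_2y^3+\varphi,\qquad \varphi=\bar a_3+\bar b_3+\bar c_3+\bar d,
\]
where each barred letter is zero or a leading coefficient evaluated at $w_0$. This function has a single critical point, which is non-degenerate. The critical value is
\begin{equation}\label{eq:crit}
\varphi-\bar c_1\bar c_2+\bar b_2\bar c_1^2-\bar a_2\bar c_1^3 .
\end{equation}
Its seven terms have degrees $0,\dots,6$ in $w_0$, so they cannot cancel. Since $u(c_1)\le u(c_2)$, one of the seven corresponding generators of $J_3$ has order $o$, and its term is non-zero.
\end{proof}

The zero set $M_\Omega$ of $J$ is the union of the $\mathfrak{S}_3$-translates of two linear spaces. These are the zero sets of
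\[
J_\sR=(a_2,b_2,c_2,a_3,b_3,c_3,d)^2\qquad\text{and}\qquad J_\sS=(a_3,b_3,c_3,d,c_1^2,c_2^2).
\]
The set $Z_\Omega=Z\cap M_\Omega$ is the union of the six translates of the space with coordinates $a_1,b_1,a_2$. Outside $Z_\Omega$, the ideal $c_1$ is trivial along $\mathcal{V}(J_\sR)$, and $b_1,b_2$ are trivial along $\mathcal{V}(J_\sS)$. Consequently,
\begin{equation}\label{eq:generic}
\text{near a point of $M_\Omega\setminus Z_\Omega$, $J$ is integrally equivalent to a translate of $J_\sR$ or $J_\sS$.}
\end{equation}
Every $G_0$-orbit in $M_\Omega$ has the origin in its closure. We may therefore shrink $\Omega$ to any $G_0$-invariant neighbourhood of the origin without changing $M_\Omega$. In particular, we assume that $G\times\Omega\to A$ is smooth and that Proposition~\ref{prop:monomial} holds on all of $\Omega$.

Now regard the ten letters as variables, in the order $(a_1,b_1,c_1;a_2,b_2,c_2;a_3,b_3,c_3;d)$. For $u\in\mathbb{R}^{10}_{\ge0}$ let $o_i$ be the least $u$-weight of a generator of $J_i$, and put $o(u)=o_1+o_2+o_3$.

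\begin{lemma}\label{lem:facets}
In $\mathbb{R}_{\geq0}^{10}$, the Newton polyhedron of $J$ is defined by the inequalities $u\cdot\alpha\ge o(u)$, where $u$ runs through the $\mathfrak{S}_3$-translates of the following vectors:
\[
\begin{array}{l|c||l|c}
u&o(u)&u&o(u)\\ \hline
\sR=(0,0,0;1,1,1;1,1,1;1)&2&\sD=(1,1,1;0,0,1;2,2,2;2)&3\\
\sS=(0,0,1;0,0,1;2,2,2;2)&2&\sD'=(1,1,1;0,1,2;3,3,3;3)&4\\
\sC=(0,0,1;0,1,2;3,3,3;3)&3&\sT=(1,1,1;1,1,1;1,1,1;1)&3
\end{array}
\]
\end{lemma}

\begin{proof}
It suffices to bound every $u\geq0$ from below by a non-negative combination of these vectors for which the same combination of the values $o$ is at least $o(u)$. Let $\sR'$ be the translate of $\sR$ by the transposition $(12)$, and assume $o_3\ge o_1,o_2$. If $o_3\le o_1+o_2$, take
\[
(o_1+o_2-o_3)\sT+(o_3-o_1)\sR+(o_3-o_2)\sR' .
\]
Otherwise there are $t_1,t_2$ with $t_1+t_2=o_3$ such that, for $\{i,j\}=\{1,2\}$,
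\[
o_i\le t_i\le u(c_i),\qquad t_i-t_j\le u(b_i),\qquad t_i-2t_j\le u(a_i).
\]
Indeed, these are upper and lower bounds on $t_1$, and the definition of the $o_i$ makes them pairwise compatible. Put $s_i=t_i-o_i$ and assume $s_1\le s_2$. Then
\[
u\ \geq\ \bigl(o_1,o_1,t_1;\ o_2+(s_2-2t_1)^+,\,o_2+(s_2-t_1)^+,\,t_2;\ o_3,o_3,o_3;\ o_3\bigr).
\]
The right side equals
\begin{align*}
&o_2\sR+s_1\sS+(s_2-s_1)\sD+(t_1-s_2)\sR'&&\text{if }s_2\le t_1,\\
&(o_2+s_2-2t_1)\sR+s_1\sC+o_1\sD'&&\text{if }s_2\ge 2t_1 .
\end{align*}
The values $o$ add up to $o(u)$ and $o(u)+s_2-2t_1$, respectively. For $t_1\le s_2\le2t_1$, interpolate linearly in $s_2$.
\end{proof}

\section{Equivariant intersection classes}\label{sec:3}

\begin{defn}
For each of the seven labels and each $F\in\mathcal{R}[s]$, put
\[
\Psi(F)=\sum_{\pi\in\mathfrak{S}_{n+1}/\mathrm{Stab}(\lambda)}\pi\left(e_{\lambda,m}(h,\xi)\cdot[s^0]\,\frac{F(h+ms,\xi-s\lambda,s)}{e_{\lambda,m}(h+ms,\xi-s\lambda)}\right),
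\]
where the fraction is expanded at $s=\infty$. For $1\le i\le5$ define $\Phi_i\colon\mathcal{R}\to\mathcal{R}$ by $\Phi_i(F)=F-\Psi_i(F)$.
\end{defn}

Every linear factor of the shifted Euler class involves $s$, so the constant term is a polynomial. By localisation on $G/G_\lambda$, the class $\Psi(F)$ is the push-forward of this polynomial under $\iota_{\lambda,m}$.

\subsection{Classes on $A_6$}

Let $I$ be a monomial ideal in the ten variables $t=(a_1,\dots,d)$, with Newton polyhedron $\mathcal{N}(I)$. Define polynomials $k_r(I)$ by
\[
\sum_{r\geq0}k_r(I)\frac{\varepsilon^r}{r!}=\Bigl(\prod t\Bigr)\int_{\varepsilon\mathcal{N}(I)}e^{-\alpha\cdot t}\,d\alpha .
\]
On a toric resolution of $I$ with exceptional divisor $E$, the localisation formula for the push-forward of $e^{-\varepsilon E}$ is Brion's vertex formula \cite{Bri} for the right side. So $k_r(I)$ is the torus-equivariant push-forward of $(-E)^r$ to $\mathbb{A}^{10}$; compare \cite{Alu16}. For $r\geq1$ set
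\[
\delta_r=k_r(J)-\sum k_r(J_\sR)-\sum k_r(J_\sS),
\]
where each sum runs over the three translates.

The equivariant Chow group of a union of coordinate subspaces of $\mathbb{A}^{10}$ is the monomial ideal generated by the classes of these subspaces. So by \eqref{eq:generic}, every term of $\delta_r$ is divisible by one of the six translates of
\[
\mathfrak{m}=c_1b_2c_2a_3b_3c_3d .
\]
Let $\delta_r'$ be the sum of the terms divisible by $\mathfrak{m}$, each divided by the number of translates of $\mathfrak{m}$ that divide it. Then $\delta_r$ is the sum of the six translates of $\delta'_r$.

Let $x,y,z$ now also denote three distinct elements of $\{\xi_0,\dots,\xi_n\}$, and let the other elements be the weights of $Q$. Each letter $t$ stands for a summand of $A$, namely $\mathbb{C}x_i^3$, $x_i^2Q$, $x_i\Sym^2Q$ or $\Sym^3Q$. Call the weights of this summand $\nu_1,\nu_2,\dots$. Let $U$ be the linear map that performs, for each letter of a monomial, the substitution
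\[
t^k\longmapsto\sum_j\nu_j^k\prod_{l\neq j}\frac{\nu_l}{\nu_l-\nu_j}.
\]
The right side is the push-forward of the $k$-th power of the exceptional divisor of the blow-up of that summand at zero. Define
\[
B_r=-\Psi_\sR\bigl((2s)^r\bigr)-\Psi_\sS\bigl((2s)^r\bigr),\qquad
Z_r=\sum_{(x,y,z)}U(\delta_r')\prod_{\alpha}\Bigl(1+\frac{h+x+y+z}{\alpha}\Bigr).
\]
The sum is over ordered triples. The product is over $\alpha=y-x$, $z-x$, $z-y$ and $\alpha=\xi-x$, $\xi-y$, $\xi-z$ for all weights $\xi$ of $Q$.

\begin{prop}\label{prop:A6}
On $A_6$ we have $\beta_*((-E_2)^r)=B_r+Z_r$ for all $r\ge1$.
\end{prop}

\begin{proof}
The polynomial $U(\delta_r')$ is divisible by the Euler class of the seven summands that occur in $\mathfrak{m}$. This Euler class times the product over $\alpha$ is the virtual normal Euler class of $\iota_Z$. Hence $Z_r$ is the push-forward of a polynomial under $\iota_Z$. All three classes are thus defined in the equivariant Borel--Moore homology $H^G_*(M)$. We show that $\epsilon=\beta_*((-E_2)^r)-B_r-Z_r$ vanishes there.

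\emph{Restriction to $M\setminus Z$.} Every orbit in $M$ meets $\Omega$, so \eqref{eq:generic} describes $\I_2$ along $M\setminus Z$. Along $M_\sR$, the divisor $E_2$ comes from twice the exceptional divisor of the ordinary blow-up. Along $M_\sS$ it comes from twice that of a weighted blow-up. The weight is $2$ on the quotient $\Sym^3(W/\langle x,y\rangle)$ of the normal bundle and $1$ on the kernel. In both cases the weights are the coefficients of $s$ in the shifted Euler class. Pushing forward along the weighted projective bundles gives $B_r$. So $\epsilon$ is the image of a class $\epsilon'\in H_*^G(Z)$.

\emph{Restriction to $\Omega$.} The maps $\iota_\sR,\iota_\sS,\iota_Z$ have $3,3,6$ points over $xyz$, and they are immersions at these points. After shrinking $\Omega$, they pull back to the disjoint unions of the corresponding linear spaces of Subsection~\ref{ss:triangle}.

Blow up the zero set of each of the ten letters. The ten resulting divisors define a smooth map to $[\mathbb{A}^{10}/\mathbb{G}_m^{10}]$, under which the monomial ideals $J,J_\sR,J_\sS$ pull back to the ideals of the same names. Pull back the identity defining $\delta_r$ and push it forward to $M_\Omega$. This applies $U$ to each term, and the result is that $\epsilon$ restricts to zero in $H_*^{G_0}(M_\Omega)$.

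\emph{Conclusion.} It remains to show that both maps
\[
H_*^G(Z)\longrightarrow H_*^{G_0}(Z_\Omega)\longrightarrow H_*^{G_0}(M_\Omega)
\]
are injective, for then $\epsilon'=0$.

The components of $M_\Omega\setminus Z_\Omega$ are translates of $\mathcal{V}(J_\sR)\cap\{c_1\ne0\}$ and $\mathcal{V}(J_\sS)\cap\{b_1\neq0,\ b_2\ne0\}$. The Euler class of the summand $c_1$ is non-zero, and those of $b_1$ and $b_2$ are coprime. By the Gysin sequence, these components have no odd equivariant homology. So the second map is injective.

The first map is the pull-back along the smooth map $G\times_{G_0}Z_\Omega\to Z$. A point over $f$ is a decomposition of $W$ into three unordered lines and a subspace $Q$ for which
\[
f=xyz+a_1x^3+b_1x^2+a_2y^3 .
\]
The span of $x,y,z$ is determined by $f$, and each complement $Q$ admits exactly one triple of lines. To see this, suppose first that $b_1=0$. Then $f$ is a plane cubic, and the lines are its three components, or its line and the tangents to its conic at the two nodes, or its nodal tangents and its line of flexes. If $b_1\ne0$, then $f$ determines the flag, up to exchanging $y$ and $z$ when $a_2=0$. Exactly one unipotent change of $x,y,z$ then removes the terms $x^2z$, $x^2y$ and $xy^2$. So the fibres are affine spaces, and the first map is an isomorphism.
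\end{proof}

\subsection{Extension across the five orbits}

\begin{prop}\label{prop:extend}
Suppose that $i\le2$ or $n_1=0$. If $F\in\mathcal{R}$ agrees with $\kappa=\kappa(n_1,n_2)$ on $A_{i+1}$, then $\Phi_i(F)$ agrees with $\kappa$ on $A_i$.
\end{prop}

\begin{proof}
The class $\Psi_i(F)$ vanishes on $A_{i+1}$. So on $A_i$ the difference $\kappa-\Phi_i(F)$ is the push-forward of a class $\vartheta\in H_G^*(O_i)\subset H^*_{T_i}(\mathrm{pt})$. Restriction to $f_i$ gives
\[
\vartheta=\frac{\kappa}{e(N_i)}-\Bigl(\frac{F}{e(N_i)}-\frac{\Psi_i(F)}{e(N_i)}\Bigr).
\]
By construction, $\Psi_i(F)/e(N_i)$ is the polynomial part of $F/e(N_i)$ in the direction of $\gamma_i$. So the bracket tends to zero in that direction. The first term does too, by Proposition~\ref{prop:bound}. Since $\vartheta$ is a polynomial, it is zero.
\end{proof}

\section{Characteristic numbers, and cubic surfaces tangent to 19 planes}\label{sec:4}

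\begin{thm}\label{thm:main}
Let $n\geq3$ and $n_0+n_1+n_2=\binom{n+3}{3}-1$. Put
\[
K=(12p)^{n_2}+\sum_{r=1}^{n_2}\binom{n_2}{r}(12p)^{n_2-r}(B_r+Z_r).
\]
Then
\[
N_n(n_0,n_1,n_2)=\Phi_1\Phi_2\Bigl((4h+6\sigma)^{n_1}\,\Phi_3\Phi_4\Phi_5(K)\Bigr)\Big|_{h=1,\ \xi=0}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:A6}, $\kappa(0,n_2)=K$ on $A_6$. Three applications of Proposition~\ref{prop:extend} give $\kappa(0,n_2)$ on $A_3$. The cubics of $A_3$ are reduced, so $\kappa(n_1,n_2)=(4h+6\sigma)^{n_1}\kappa(0,n_2)$ there. Two more applications give $\kappa(n_1,n_2)$ on $A\setminus0$. This determines the polynomial, because $n_1+n_2<\dim A$. Now apply Theorem~\ref{thm:count}.
\end{proof}

\begin{rmk}
Take $n=3$, $n_1=0$ and $n_2=6$, the first case with planes beyond \cite{BDFK}. For degree reasons only $\Psi_\sS$ contributes a correction. The cubic surfaces singular along a line form a variety of degree $504$ \cite{CV}. Hence $N_3(13,0,6)=12^6-4\cdot504=2983968$.
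\end{rmk}

\begin{thm}\label{thm:19}
Exactly $267\,431\,881\,074\,092\,448$ smooth cubic surfaces are tangent to $19$ general planes.
\end{thm}

From now on $n=3$. To keep the arithmetic short, we prove Theorem~\ref{thm:19} on a birational model of $\PP^{19}$ from which the five orbits are absent.

\subsection{A model without the five orbits}

Let $G$ act on the pairs $(f,g)\in A\times\Hom(\mathbb{C}^4,W)$. Let $Y_\theta$ be the quotient stack of the locus semistable for the character $h+\theta\sigma$. By the numerical criterion, $(f,g)$ is semistable if and only if, in every basis,
\begin{equation}\label{eq:HM}
m\le\theta|\lambda|\quad\text{whenever $f\in A_{\lambda,m}$ and $\im g$ lies in the span of the variables with $\lambda_j\geq0$.}
\end{equation}
For $\theta>3$ we get $\PP^{19}$, with $p$ the hyperplane class.

Let $\theta>1$. If $\im g$ does not involve $k$ of the variables, then \eqref{eq:HM} forces $f$ to have degree at least $k\theta$ in them. So $\Lambda=\mathcal{V}(\im g)$ is at most a line, and it meets $\mathcal{V}(f)$ in finitely many points, all smooth.

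\begin{prop}\label{prop:walls}
For $1<\theta<6/5$ the stack $Y=Y_\theta$ is smooth, proper and Deligne--Mumford. It maps smoothly to $[A_6/G]$, and
\[
\int_Y(12p)^{19}=292\,306\,132\,997\,111\,808 .
\]
\end{prop}

\begin{proof}
A closed strictly semistable orbit with $\theta>1$ is fixed by some $\gamma_{\lambda,m}$, and $\lambda$ has one or two non-zero entries. In the first case $f=x^\theta f'$ with $f'$ free of $x$, so $\theta\in\{2,3\}$. In the second case the $(x,y)$-exponents of $f$ lie on a line, and by \eqref{eq:HM} their convex hull contains $(\theta,\theta)$. Up to symmetry, either $f$ is a binary cubic without multiple roots, or the exponents are $(2,0),(1,2)$, or they are $(2,0),(0,3)$.

So the walls are $\theta=3,2,\frac32,\frac43,\frac65$. At the $i$-th wall $f=f_i$, and $\im g$ is the span $Q$ of the variables with $\lambda_j=0$. Below that wall $O_i$ is unstable. This proves the assertions about $Y$.

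We use the wall-crossing formula \cite{Kal,Tha}. Let $F_i$ be the stack of closed strictly semistable orbits with $\gamma_i$ divided out, let $N$ be its normal bundle, and let $s$ be the equivariant parameter of $\gamma_i$. When $\theta$ decreases through the wall, $\int p^{19}$ changes by
\[
\omega_i=[s^{-1}]\int_{F_i}\frac{p^{19}}{e(N)} .
\]
The class of $N$ consists of the monomials of non-zero $\gamma_i$-weight, plus four copies of each $\xi_j$ with $\lambda_j\ne0$, minus the roots $\xi_j-\xi_l$ with $\lambda_j\ne\lambda_l$. By homogeneity we may put $s=1$. The fixed loci are as follows.
\begin{itemize}
\item $F_1=\PP^3$, with hyperplane class $a$ and quotient bundle $Q$. Here $\xi_0=-1-a$ and $h=3+3a$.
\item $F_2=\PP(Q)$ over $\PP^3$, with hyperplane class $b$. Here $\xi_0=-1$ and $h=2+b$.
\item $F_3$ is an $\mathfrak{S}_3$-gerbe over $\mathrm{Gr}(2,4)$, and $Q$ has Chern roots $z,w$. Here $\xi_0=\xi_1=-1$ and $h=3$.
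\item $F_4=F_5=\PP(Q)$ over $\mathrm{Gr}(2,4)$. Here $\xi_j=z-\lambda_j$ for $j=0,1$, and $h=m-3z$.
\end{itemize}
With $\eta=w-z$ we obtain
{\small
\begin{align*}
\omega_1&=-[a^3]\frac{(2+3a)^{19}(2+a)^4(3+2a)^{10}}{(2+2a)^{10}(3+3a)^{20}}=-\frac{640000}{3^{12}},\\
\omega_2&=[a^3b^3]\frac{(b-a)(1+a+b)^{19}(2+b-a)^{10}(1+b-a)^4}{(2+b)^{20}(1+b)^{10}(1-b)(1-a)^2}=\frac{579}{2^{12}},\\
\omega_3&=[z^3w^3]\frac{-\eta^2(1+z+w)^{19}}{1728(1+z)^2(1+w)^2(2+z+w)^2(3+2z+w)(3+z+2w)}=\frac{1591835}{2^{10}3^9},\\
\omega_4&=[z^3w^3]\frac{\eta(1+w)^{19}}{96(2-z)^4(1-z)^4(2+\eta)(3+\eta)(4+\eta)(3+2\eta)(4+3\eta)}=-\frac{17479529}{2^{19}3^7},\\
\omega_5&=[z^3w^3]\frac{-\eta(1+w)^{19}}{288(3-z)^4(2-z)^4(1+\eta)(2+\eta)(4+\eta)(6+\eta)(3+2\eta)}=\frac{323437175}{2^{21}3^{13}}.
\end{align*}}%
Hence $\int_Yp^{19}=1+\sum\omega_i=3059147891/(2^{21}3^{13})$.
\end{proof}

\subsection{Limits of dual surfaces}

On $Y$ the plane conditions are the sections $\Delta_{g(H)}(f)$ of $12p$, for $H\in\mathbb{C}^4$. By Lemma~\ref{lem:bertini}, applied to $\Lambda=\mathcal{V}(\im g)$, their base ideal is integrally equivalent to the pull-back of $\I_2$. Let $E$ be the exceptional divisor of its normalised blow-up. The plane conditions generate $P=12p-E$, so
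\begin{equation}\label{eq:telescope}
N_3(0,0,19)=\int P^{19}=\int_Y(12p)^{19}-\sum_{k=0}^{18}6^k\int_E(2p)^kP^{18-k}.
\end{equation}
By Proposition~\ref{prop:monomial} and Lemma~\ref{lem:facets}, every component of $E$ is given on $\Omega$ by one of the six monomial valuations $u$. Its multiplicity is $o(u)$.

Below, a point $v\in\PP^3$ also stands for its dual plane, and a star denotes the dual variety.

\begin{lemma}\label{lem:limits}
The valuation $\sD'$ contributes nothing to \eqref{eq:telescope}. The other five give components of $E$. At a general point of each, the cubic $X_0$ and the limit of the dual surfaces are as follows.
\begin{center}\small
\begin{tabular}{c|l|l|c}
&$X_0$&limit of the duals&$\mathfrak{q}$\\ \hline
$\sR$&quadric $F$ and plane meeting in a conic $\Gamma$&$F^*+2\Gamma^*+{}$6 points of $\Gamma$&$\Gamma^*$\\
$\sS$&scroll with pinch points $v_1,v_2$&$X_0^*+2v_1+2v_2+{}$5 points of the double line&$v_1+v_2$\\
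$\sC$&Cayley scroll with pinch point $v$&$X_0^*+3v+{}$6 points of the double line&$2v$\\
$\sD$&quadric $F$ and its tangent plane at $v$&$F^*+3v+{}$2 and 5 points of the double lines&$2v$\\
$\sT$&three planes meeting at $v$&$3v+{}$3 points of each double line&$2v$
\end{tabular}
\end{center}
The map from the component to the variety of such configurations has degree $2$ for $\sS$ and degree $1$ otherwise. The class $2p$ is the pull-back of the hyperplane class under the map to the dual quadric $\mathfrak{q}$.
\end{lemma}

For the limits of types $\sR$ and $\sT$, compare \cite{Zha,BCD}.

\begin{proof}
In each case the plane sections of $X_0$ are nodal exactly for the planes outside $\mathfrak{q}$. So Aronhold's invariant of degree $4$, evaluated on the plane sections, cuts out $2\mathfrak{q}$. This invariant is a section of $4p$. Together with $\det g$, it shows that $X_0$ is semistable when $g$ is invertible. At each point of $E$ a general plane containing $\Lambda$ has a nodal section, by Bertini's theorem. So these sections generate $4p$ along $E$, which proves the last assertion.

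Near a nodal section, the discriminant is a unit times the product of the critical values at the nodes. A node at a point of tangency contributes $F^*$ or $X_0^*$ once. A node on the double curve contributes the zeros of the leading coefficient of its critical value. We find these coefficients by the rescaling in the proof of Proposition~\ref{prop:monomial}. Write $b_i,c_i,d$ as scalars times powers of the fourth variable $w$.
\begin{itemize}
\item For $\sR$ we get the restriction of the normal vector to $\Gamma$. This is an arbitrary section of $\mathcal{O}_\Gamma(3)$.
\item For $\sT$ we get the three cubics $a_i+b_iw+c_iw^2+dw^3$.
\item For $\sC$ we get the sextic \eqref{eq:crit}.
\item For $\sD$ we get $a_1+b_1w+c_1w^2$ on one line, and \eqref{eq:crit} without its last term on the other.
\item For $\sS$ we get $\varphi-\bigl(c_1c_2w^4-(b_1c_2^2+b_2c_1^2)w^5\bigr)/(1-4b_1b_2w^2)$.
\end{itemize}
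For fixed $X_0$, the zeros are arbitrary. They determine the weighted normal direction uniquely in the first four cases. In the last case there are two choices of $[c_1:c_2]$. In particular, the five valuations define divisors on the normalised blow-up.

The rest of the limit is supported on $\mathfrak{q}$. Its multiplicity follows from the total degree $12$ and, for $\sS$, from the symmetry between $v_1$ and $v_2$.

For $\sD'$, the surface $X_0$ is a quadric cone together with a plane through its vertex. The limit consists of the vertex and of $2+6$ points on two lines through it. It depends on at most $15<18$ parameters and determines $\mathfrak{q}$, so the integrals vanish.
\end{proof}

\subsection{The boundary numbers}

We compute $I_u(k)=\int(2p)^kP^{18-k}$ on each of the five components $u$. Put $V=W^*$. For a list $t$ of $r$ classes, possibly virtual, let
\[
\dd{t}=\sum_{j\ge0}\frac{h_j(t)}{(j+r-1)!},
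\]
where $h_j$ is the complete symmetric function. We write $t^{[4]}$ for four copies of $t$. We use two standard facts \cite[\S3.1, \S4.4]{Ful}.
\begin{enumerate}
\item[(a)] If $\mathcal{E}^*$ has Chern roots $t$, and $\zeta$ is the hyperplane class of $\PP(\mathcal{E})$, then $e^\zeta$ pushes forward to $\dd{t}$.
\item[(b)] Blow up a regularly embedded subscheme $B$ with normal Chern roots $\nu_j$, and subtract the exceptional divisor from $\zeta$. This lowers $\int\alpha e^\zeta$ by $\int_B\alpha\dd{\zeta,\zeta-\nu_1,\zeta-\nu_2,\dots}$.
\end{enumerate}

Let $\FF_j$ parametrise a point $v\in\PP^3$ together with $j$ lines $\ell_i$ through it. Let $w$ and $z_i$ be the first Chern classes of the duals of $v$ and $\ell_i/v$. Integration over $\FF_j$ multiplies by $\prod(z_i-w)$ and extracts the coefficient of $w^3\prod z_i^3$. By (a), the choice of $r$ unordered points on $\ell_i$ contributes a factor $\tau_i^r/r!$ to the push-forward of $e^P$, where $\tau_i=\dd{z_i,w}$. We drop the index when $j=1$.

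\emph{The components $\sT$, $\sD$ and $\sC$.} In case $\sD$, write $\ell_i=\langle v,u_i\rangle$. Then $F^*$ is a general element of $vV+\langle u_1u_2\rangle\subset\Sym^2V$. The dual of $x^2w+xyz+y^3$ is $e_w^2e_x+e_we_ze_y-e_z^3$ in the dual basis. So in case $\sC$, the surface $X_0^*$ is a general element of
\[
\mathcal{E}=v\ell V+\Sym^3\ell\subset\Sym^3V .
\]
The Chern roots of $\mathcal{E}^*$ form the virtual list $\mathfrak{c}$ obtained from $(2w)^{[4]},(w+z)^{[4]},3z$ by removing $2w+z$. Therefore
\begin{align*}
I_\sT(k)&=\frac{(18-k)!}{6}\int_{\FF_3}(2w)^ke^{3w}\frac{(\tau_1\tau_2\tau_3)^3}{3!^3},\\
I_\sD(k)&=(18-k)!\int_{\FF_2}(2w)^ke^{3w}\frac{\tau_1^2\tau_2^5}{2!\,5!}\dd{w^{[4]},z_1+z_2},\\
I_\sC(k)&=(18-k)!\int_{\FF_1}(2w)^ke^{3w}\frac{\tau^6}{6!}\dd{\mathfrak{c}} .
\end{align*}

\emph{The component $\sR$.} Let $\mathcal{K}$ be the space of complete conics in $\PP^3$. Let $\nu$, $\rho$ and $\chi$ be the conditions of meeting a line, touching a plane and containing a point. A point on the conic contributes a factor $2+\nu/2+\chi/6$. Schubert's numbers \cite[\S20]{Sch} for $\chi^i\rho^j\nu^{8-2i-j}$, listed for $j=0,1,\dots$, are
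\[
\begin{array}{ll}
i=0:\ 92,116,128,104,64,32,16,8,4;\qquad&i=2:\ 4,6,8,8,8;\\
i=1:\ 18,24,28,24,16,8,4;&i=3:\ 1,2,4;\qquad i=4:\ 0.
\end{array}
\]
The dual of a quadric containing $\Gamma$ lies on the pencil spanned by $\Gamma^*$ and $q^2$, where $q\in\PP^3$ is the pole of the plane of $\Gamma$. So the pairs $(\Gamma,F^*)$ are birationally parametrised by a $\PP^1$-bundle over $\mathcal{K}\times\PP^3$.

The map to $F^*$ is undefined where $\Gamma$ is a line pair with vertex $v=q$ and the two terms cancel. Transversally to the divisor of line pairs, $\Gamma^*$ moves from $v^2$ in the direction $u_1u_2$ modulo $v$. The base scheme is therefore smooth, with normal roots $w^{[4]}$ and $2w-z_1-z_2$. On it we have $\zeta=2w$. By (a) and (b),
\begin{align*}
\frac{I_\sR(k)}{(18-k)!}={}&8\int_{\mathcal{K}}\rho^ke^{2\rho}\frac{(2+\nu/2+\chi/6)^6}{6!}\dd{0^{[4]},\rho}\\
&-\frac12\int_{\FF_2}(2w)^ke^{4w}\frac{(\tau_1+\tau_2)^6}{6!}\dd{2w,w^{[4]},z_1+z_2}.
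\end{align*}

\emph{The component $\sS$.} The dual of $x^2z+y^2w$ is $e_ze_x^2-e_we_y^2$. So $X_0^*$ lies on a pencil spanned by $v_1q_1^2$ and $v_2q_2^2$, with $q_1,q_2\in\PP^3$. We order the pinch points, which accounts for the degree $2$ in Lemma~\ref{lem:limits}. The parameter space is then a $\PP^1$-bundle over $\mathcal{B}\times\PP^3\times\PP^3$, where $\mathcal{B}\ni(v_1,v_2)$ is the blow-up of $\PP^3\times\PP^3$ along the diagonal.

The base locus is the set where $v_1=v_2$, $q_1=q_2$ and the two terms cancel. It is $\FF_1\times\PP^3$. If $y$ is the hyperplane class of the second factor, its normal roots are $w-z$ and $y^{[4]}$, and $\zeta=w+2y$. We blow it up.

The differential of $(v,q)\mapsto vq^2$ has a kernel only at $q=v$, where the kernel is given by $2\,dq=-dv$. So the residual base locus is a copy of $\FF_1$, on which $\zeta=2w+z$. Near it, write
\[
v_1=v,\qquad v_2=v+\varepsilon u,\qquad q_1=v+a,\qquad q_2=q_1+\varepsilon(b-u)/2,
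\]
with $a,u$ in a complement of $v$ and $b\in V$. Modulo $(b)\cdot(a,b,\varepsilon)$ we have
\[
(v_2q_2^2-v_1q_1^2)/\varepsilon\equiv v^2b+vu\bigl(a-\tfrac34\varepsilon u\bigr)+u\bigl(a-\tfrac12\varepsilon u\bigr)^2 .
\]
The residual ideal is therefore $(b,\,a-\frac34\varepsilon u,\,\varepsilon^2)$. It defines a complete intersection of multiplicity $2$ whose normal bundle restricts to $\mathcal{E}(\zeta)$. By (a) and two applications of (b),
\begin{align*}
\frac{I_\sS(k)}{(18-k)!}={}&64\int_{\mathcal{B}}(v_1+v_2)^ke^{2v_1+2v_2}\frac{\tau^5}{5!}\dd{v_1^{[4]},v_2^{[4]}}\\
&-\int_{\FF_1}(2w)^ke^{4w}\frac{\tau^5}{5!}\Bigl([y^3]\dd{w+2y,z+2y,(w+y)^{[4]}}+2\dd{2w+z,\mathfrak{c}}\Bigr).
\end{align*}
Here $v_1,v_2$ denote hyperplane classes, and $\tau$ belongs to the line through the two points. By localisation,
\[
\int_{\mathcal{B}}\tau^5F(v_1,v_2)=[z^3w^3]\,\dd{z,w}^5\bigl(F(z,w)-F(w,w)\bigr).
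\]

\begin{proof}[Proof of Theorem~\ref{thm:19}]
Expanding the five formulas gives the following values. All the others are zero.
\begin{center}\small
\begin{tabular}{c|r|r|r|r|r}
$k$&$I_\sR$&$I_\sS$&$I_\sC$&$I_\sD$&$I_\sT$\\ \hline
0&5132640837468144&127167554423280&336190401456&79662140878320&175180689684000\\
1&539656238673552&11577667679760&21850719072&5327482240080&12307375080000\\
2&50277382611456&876042294400&947250304&245210085120&605404800000\\
3&4081303946720&52385965632&21141120&5909183280&15765750000\\
4&283226431488&2298103808&&&\\
5&16387497984&65894400&&&\\
6&754102272&1013760&&&\\
7&24600576&&&&\\
8&430080&&&&
\end{tabular}
\end{center}
With the multiplicities of Lemma~\ref{lem:facets}, the correction term in \eqref{eq:telescope} is
\[
\sum_k6^k\bigl(2I_\sR(k)+2I_\sS(k)+3I_\sC(k)+3I_\sD(k)+3I_\sT(k)\bigr)=24\,874\,251\,923\,019\,360 .
\]
Subtracting it from the number in Proposition~\ref{prop:walls} proves the theorem.
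\end{proof}

\begin{rmk}
The expansions were carried out by hand in exact arithmetic. The following checks are not part of the proof.
\begin{enumerate}
\item Replacing $p$ by $4h+6\sigma$ at the first two walls gives
\[
4^{19}-62033817600+798238272=213642327616 .
\]
This is the number of cubic surfaces tangent to $19$ lines found in \cite{BDFK}.
\item For plane cubics, $p$ comes from the $j$-line, so $\int_Yp^9$ must vanish. The five walls give
\[
1-\tfrac{128}{243}-\tfrac{45}{64}+\tfrac{7}{24}-\tfrac1{16}+\tfrac{11}{15552}=0 .
\]
\item Replace $\Hom(\mathbb{C}^4,W)$ by $\Hom(\mathbb{C}^2,W)$. Then $Y$ parametrises cubic surfaces with a pencil of planes, and the corresponding wall and boundary terms give
\[
\int P^{11}=5806080-1592640=1120\cdot3762 .
\]
Here $3762$ is the degree of the hypersurface of discriminants of rational elliptic surfaces \cite{Vak01}. The factor $1120$ is the number of $A_2$ subsystems of $E_8$, which index the ways of contracting a general such surface to a cubic.
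\end{enumerate}
\end{rmk}

\end{document}
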